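# Necessary and sufficient conditions for the Ginzburg-Landau amplitude equation in nonlinear nonlocal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Close to a pattern-forming instability, the envelope of the pattern is expected to obey the Ginzburg-Landau equation. For general nonlocal models this has been obtained by a formal expansion in the moments of the interaction kernel. Here we assume only that the kernel is even and integrable, and we determine exactly when the equation is correct. We prove that it is valid if and only if the rescaled dispersion relation converges to a parabola. The convergence must hold in measure for localized envelopes, pointwise if periodic envelopes are admitted, and locally in the Wiener norm for bounded envelopes. These three conditions are different. We also show that, for every such kernel, the equation governs localized envelopes at almost every point of the instability threshold. Its diffusion coefficient, which may be infinite, is then fixed by the shift of the critical wavenumber. Finally, we classify the dispersion terms that can replace diffusion. They are fractional, and one of them already arises in the nonlocal Fisher-KPP equation with a smooth nonnegative kernel.

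## I. Introduction

Periodic structures often appear when a uniform state loses stability at a nonzero wavenumber [1]. In population dynamics the instability can be driven by competition at a distance, either in physical space or in a space of traits [2,3]. The evolution equation then contains a convolution with an interaction kernel. Since the tails of this kernel are seldom known accurately, it is important to know which predictions depend on them.

Linear analysis gives the wavelength of the pattern, while its slow modulations are described by the Ginzburg-Landau (GL) equation [4]. For local dynamics this description is a theorem [5–8]. It applies to all small solutions after a transient [9], and it has recently been extended to quasilinear systems [10].

For nonlocal dynamics, formal derivations were first given for particular models [11,12]. Garlaschi, Gupta, Maritan and Azaele [13] then treated the general model considered below by a formal multiple-scale expansion. They assumed that the kernel and its Fourier transform have Taylor expansions, and they suggested that the existence of the transform is enough. A related derivation for nonlocal nonlinearities is given in Ref. [14].

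The closest rigorous results are due to Kuehn and Throm. They proved error estimates for a Swift-Hohenberg equation with convolution nonlinearities, whose kernels are Schwartz functions plus compactly supported measures [15]. They also treated the fractional Swift-Hohenberg equation, and found a local GL equation there as well [16]. In these works the dispersion relation is smooth at the critical wavenumber, and the hypotheses are only sufficient. Fractional GL equations have been derived formally near Hopf bifurcations with Lévy flights [17]. To our knowledge, no necessary and sufficient condition for the GL approximation has been given.

In this paper we give such conditions for the model of Ref. [13], with no assumption on the moments or the smoothness of the kernel. In particular, we prove the result of Ref. [13] under much weaker hypotheses. We show that the suggested universality over all kernels is false, but that a version of it holds almost everywhere on the threshold. We also identify the equations that can take the place of the GL equation.

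Section II introduces the model and Sec. III its instability. Section IV presents an example. The results are stated in Sec. V, and their sharpness is tested in Sec. VI. We conclude in Sec. VII. The proofs are in Appendices A–E.

## II. Problem setup

We consider a real field on the line that obeys

$$\partial_t\phi=F_{\mathbf q}[\phi,G_{\mathbf q}*\phi]+D\,\partial_x^2\phi .\tag{1}$$

The function $F_{\mathbf q}[u,v]$ is real analytic in $(\mathbf q,u,v)$. The kernel $G_{\mathbf q}$ is real, even and integrable, and $\mathbf q\mapsto G_{\mathbf q}$ is continuously differentiable in $L^1(\mathbb R)$. Its Fourier transform is $\tilde G_{\mathbf q}$. Solutions are understood in the mild (Duhamel) sense.

The answer depends on which envelopes are allowed. For a finite complex measure $m$, define the Wiener norm by

$$f(\xi)=\int e^{iK\xi}\,dm(K),\qquad \|f\|_W=|m|(\mathbb R).\tag{2}$$

We use three spaces $X_1\subset X_2\subset X_3$.

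- $X_1$ consists of the functions (2) for which $m$ has an integrable density, with norm $\|\cdot\|_W$. These envelopes are localized and include $H^1(\mathbb R)$.
- $X_2$ consists of all the functions (2), with the same norm. It also contains plane waves and smooth periodic functions.
- $X_3$ consists of all bounded uniformly continuous functions, with norm $\|\cdot\|_\infty$. It also contains fronts and defects.

Each space is a Banach algebra on which translations act continuously. Translations, dilations, conjugation and multiplication by $e^{ikx}$ preserve the norms. We use $\|\cdot\|_W$ for functions of the wavenumber as well.

## III. Onset of patterns

Let $\phi^{(0)}_{\mathbf q}$ be a uniform stationary state, and let $C^{(n,m)}_{\mathbf q}$ be the Taylor coefficients of $F_{\mathbf q}$ at this state. With $\mathbf p=(\mathbf q,D)$, the growth rate of the mode $e^{ikx}$ is

$$\lambda_{\mathbf p}(k)=C^{(1,0)}_{\mathbf q}+C^{(0,1)}_{\mathbf q}\tilde G_{\mathbf q}(k)-Dk^2 .\tag{3}$$

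We fix a point $\mathbf p_0$ on the threshold and omit the subscripts there. Thus $D>0$, $\lambda\le0$, and $\lambda$ vanishes exactly at $\pm k_c$, with $k_c>0$. Since $\lambda(0)\neq0$, the uniform state is a $C^1$ function of $\mathbf q$. We set

$$\mathbf p=\mathbf p_0+\epsilon^2\hat v,\qquad \bar\lambda=\hat v\cdot\nabla_{\mathbf p}\lambda_{\mathbf p}(k_c)\big|_{\mathbf p_0}.\tag{4}$$

A change of $D$ can be absorbed into $F$ by multiplying time by $1+O(\epsilon^2)$, which alters none of the coefficients below. We use this unit of time, so that $D$ does not depend on $\epsilon$.

In general $\lambda$ is only continuous. To describe its maximum, we fix $\mu,c_+,c_->0$ and define

$$\Psi(K)=c_\pm|K|^\mu\quad(\pm K\ge0),\qquad \Delta_r(K)=r^{-\mu}\lambda(k_c+rK)+\Psi(K).\tag{5}$$

The *GL case* is $\Psi=\sigma K^2$ with $\sigma>0$. We consider three conditions as $r\to0^+$.

- **(C1)** $\Delta_r\to0$ in measure on every bounded interval.
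- **(C2)** $\Delta_r\to0$ pointwise.
- **(C3)** $\|\psi\Delta_r\|_W\to0$ for every $\psi\in C_c^\infty(\mathbb R)$.

Each condition implies the preceding one. In the GL case, (C2) says that $\lambda(k_c+h)=-\sigma h^2+o(h^2)$.

## IV. Example

Take the nonlocal Fisher-KPP equation, $F[u,v]=u(1-v)$, with

$$G(x)=\frac{(1-\cos x)^2}{\pi x^2},\qquad \tilde G(k)=2(1-|k|)_+-\tfrac12(2-|k|)_+ .\tag{6}$$

This kernel is nonnegative and analytic, and it has unit mass. The state $\phi^{(0)}=1$ has growth rate $-\tilde G(k)-Dk^2$. At $D=1/2$ this equals $-k^2/2$ for $|k|\ge2$, and

$$\lambda(1+h)=-|h|-\tfrac12h-\tfrac12h^2\qquad(|h|\le1).\tag{7}$$

Hence $D=1/2$ is the threshold, $k_c=1$, and the maximum is a corner. With $\Psi=|K|+K/2$ we have $\Delta_r=-rK^2/2$ for $|K|\le1/r$, so (C3) holds with $\mu=1$. In contrast, (C1) fails in the GL case for every $\sigma$.

## V. Amplitude equation

We introduce the slow variables $\tau=\epsilon^2t$ and $\xi=\ell x$, with $\ell=\epsilon^{2/\mu}$. The pattern with envelope $B$ is

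$$(E_\epsilon B)(x)=B(\ell x)e^{ik_cx}+\text{c.c.}\tag{8}$$

The candidate amplitude equation is

$$\partial_\tau A=\bar\lambda A-\alpha|A|^2A-\Psi(-i\partial_\xi)A .\tag{9}$$

Writing $g_j=\tilde G(jk_c)$ and $Q_j=C^{(2,0)}+\frac12C^{(1,1)}(g_1+g_j)+C^{(0,2)}g_1g_j$, its cubic coefficient is

$$\alpha=\frac{4Q_0Q_1}{\lambda(0)}+\frac{2Q_1Q_2}{\lambda(2k_c)}-3\sum_{n+m=3}C^{(n,m)}g_1^m .\tag{10}$$

This agrees with the coefficient found in Ref. [13]. In the GL case $\ell=\epsilon$, and Eq. (9) reads

$$\partial_\tau A=\bar\lambda A-\alpha|A|^2A+\sigma\,\partial_\xi^2A .\tag{11}$$

We call Eq. (9) *valid in $X_j$* if the following holds for every $T>0$ and every solution $A\in C([0,T],X_j)$. For all small $\epsilon$, the solution of Eq. (1) starting from $\phi^{(0)}_{\mathbf q}+\epsilon E_\epsilon A(0)$ exists up to time $T/\epsilon^2$, and

$$\sup_{0\le t\le T/\epsilon^2}\big\|\phi(t)-\phi^{(0)}_{\mathbf q}-\epsilon E_\epsilon A(\epsilon^2t)\big\|_\infty=o(\epsilon).\tag{12}$$

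Our main result is the following (Appendices C and D).

**Theorem 1.** *For each $j=1,2,3$, Eq. (9) is valid in $X_j$ if and only if (C$j$) holds.*

No sign of $\bar\lambda$ or $\alpha$ is required. For the example of Sec. IV with $D=1/2-\epsilon^2$, we have $\bar\lambda=1$ and $(Q_0,Q_1,Q_2)=(-\frac14,\frac12,\frac14)$. The GL equation is invalid there even for localized envelopes. The equation valid in all three spaces is

$$\partial_\tau A=A-\tfrac38|A|^2A-|\partial_\xi|A+\tfrac i2\,\partial_\xi A,\qquad \xi=\epsilon^2x .\tag{13}$$

The criterion also shows that heavy tails alone do no harm.

**Corollary.** *Let $G=G_1+G_2$, with both terms even and integrable. Suppose that $\int x^2|G_1|\,dx<\infty$ and that $G_2$ is convex for large $x$. Then $\lambda$ is $C^2$ near $k_c$. If $\lambda''(k_c)\ne0$, Eq. (11) is valid in all three spaces with $\sigma=|\lambda''(k_c)|/2$.*

This covers the nondegenerate instabilities considered in Ref. [13]. It also covers tails such as $1/(|x|\ln^2|x|)$, which have no finite moment of positive order.

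Under (C3), the initial condition need not be a modulated wave. The next statement extends the attractivity and global existence results of Ref. [9] to this setting (Appendix C).

**Theorem 2.** *Assume (C3) in the GL case, with $\bar\lambda,\alpha>0$. Given $R>0$ and $0<\delta<T$, the following holds for all small $\epsilon$. Every solution with $\phi(0)\in X_3$ and $\|\phi(0)-\phi^{(0)}_{\mathbf q}\|_\infty\le R\epsilon$ exists for all times and stays within $O(\epsilon)$ of $\phi^{(0)}_{\mathbf q}$. For each $t_0\ge0$, there is a solution $A$ of Eq. (11) such that*

$$\big\|\phi(t_0+\tau/\epsilon^2)-\phi^{(0)}_{\mathbf q}-\epsilon E_\epsilon A(\tau)\big\|_\infty\le\delta\epsilon\qquad(\delta\le\tau\le T).$$

We next ask what survives for an arbitrary kernel. Fix $g=C^{(0,1)}\tilde G$, which may be nowhere differentiable. In the plane $(D,C^{(1,0)})$, the threshold is the curve $C^{(1,0)}=-\max_k[g(k)-Dk^2]$. Let $k_c(D)\ge0$ be the largest maximizer.

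**Theorem 3.** *For every $g$ and almost every $D>0$ with $k_c(D)>0$, the nonnegative maximizer is unique and $k_c'(D)\le0$ exists. At the corresponding point of the threshold, for every admissible $F$, one of two alternatives holds.*

*(a) If $k_c'(D)<0$, Eq. (11) is valid in $X_1$ with*

$$\sigma=-\,k_c(D)/k_c'(D).\tag{14}$$

*(b) If $k_c'(D)=0$, the diffusion coefficient is infinite in the following sense. For $\ell=\epsilon$ and $B\in X_1$, the solution starting from $\phi^{(0)}_{\mathbf q}+\epsilon E_\epsilon B$ satisfies $\|\phi(t)-\phi^{(0)}_{\mathbf q}\|_\infty=o(\epsilon)$ uniformly on $\delta\le\epsilon^2t\le T$, for all $0<\delta<T$.*

Equation (14) contains no derivative of $\tilde G$ (Appendix E). Both alternatives occur for $g=-\tilde G$ in Eq. (6). There $k_c=1$ for $D<3/4$, while $k_c=3/(4D)$ and $\sigma=D$ for $D>3/4$.

Finally, the restriction to the symbols (5) loses essentially nothing (Appendix D).

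**Theorem 4.** *Let $\ell(\epsilon)>0$ be any continuous scale tending to zero. Let $\Psi\ge0$ be any continuous function that is not identically zero. If Eq. (9) is then valid in $X_2$, we have $\Psi(K)=c_\pm|K|^\mu$ with $\mu>0$ and $c_\pm\ge0$. Moreover, for every $y>0$, $\lambda(k_c+yh)/\lambda(k_c+h)\to y^\mu$ as $h\to0$ from any side on which $c_\pm>0$.*

## VI. Analytical tests

We now construct models with a prescribed maximum. Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ satisfy $0\le\zeta\le1$ and equal one near zero. Let $f$ be continuous and positive except for $f(0)=0$, with $\|\zeta f\|_W<\infty$. Take $D=1$ and

$$F_q[u,v]=(q-1)u+v-u^3,\qquad \tilde G(k)=\zeta(|k|-1)\big[1+k^2-f(|k|-1)\big].\tag{15}$$

The kernel is even and integrable. At $q=0$, the state $\phi^{(0)}=0$ has $\lambda=-\zeta f-(1-\zeta)(1+k^2)$. Thus $k_c=1$, $\alpha=3$, and $\lambda(1+h)=-f(h)$ for small $h$.

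*Every fractional equation occurs.* The choice $f=\Psi$ is admissible by Appendix A and satisfies (C3). Hence every $\mu,c_\pm>0$ is realized.

*The second moment cannot be lowered.* Take $f=h^2(2+\sin\ln|h|)$, which lies between two parabolas. Split $\zeta f$ smoothly into dyadic pieces supported where $|h|\sim r$. Each piece is $r^2f_r(h/r)$, with $f_r$ bounded in $C_c^\infty$, and contributes $O(r^{2-\nu})$ to $\int|x|^\nu|G|\,dx$. All moments of order $\nu<2$ are therefore finite. However, (C1) fails for every $\sigma$. Also, $f(e^\pi h)/f(h)$ has no limit from either side. By Theorem 4, no equation (9) with nonzero $\Psi$ is valid in $X_2$ on any scale.

*The three conditions are different.* Take

$$f(h)=h^2+\sum_{n\ge1}4^{-n}\eta_n(2^nh),$$

where $\eta_n\in C_c^\infty(1,2)$, $\eta_n>-1$ and $\sup_n\|\eta_n\|_W<\infty$. For $\Psi=K^2$ and large $n$, we have $\Delta_{2^{-n}}=-\eta_n$ on $(1,2)$. Let $\theta$ be the cutoff function of Appendix A.

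If $\eta_n(K)=\theta(8n(K-\frac32))$, the set where $f\neq h^2$ has density zero at the origin, but $\eta_n(\frac32)=1$. So (C1) holds and (C2) fails.

Now let $u_n(K)=\theta(8(K-\frac32))\cos(nK^2)$. By van der Corput's lemma its Fourier transform is uniformly $O(n^{-1/2})$. Since $\|u_n\|_2$ is bounded below, Plancherel's identity gives $\|u_n\|_W\ge c\sqrt n$. For $\eta_n=u_n/(2\|u_n\|_W)$ we get $\|\eta_n\|_\infty\to0$ and $\|\eta_n\|_W=\frac12$. So (C2) holds and (C3) fails. In this model the maximum is quadratic and Eq. (11) is correct for all envelopes in $X_2$, yet it is wrong for some bounded envelope.

## VII. Conclusions

We have determined when the GL equation describes the model (1). The cubic term is universal, since it involves only three values of $\tilde G$. The diffusion term depends on the shape of $\lambda$ at $k_c$, and the regularity needed there increases with the class of envelopes. Slow decay of the kernel is harmless if the tail is convex. Tails that oscillate at the critical wavenumber can instead produce a fractional equation, or no equation of the form (9).

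Our error bound is $o(\epsilon)$, with no explicit rate. The results concern one field, one spatial dimension and even kernels. Corresponding criteria for drifting patterns, conserved fields and higher dimensions are not addressed here.

## Appendix A: Linear estimates

Throughout, $X$ is one of the three spaces, $\|\cdot\|$ is its norm, and $L=\lambda(-i\partial_x)$. Constants $C$ do not depend on $\epsilon$ or $t$.

If $\|m\|_W<\infty$, the operator $m(-i\partial_x)$ is convolution with a finite measure $\nu$, and its norm on $X$ is at most $\|m\|_W$. On $X_1$ and $X_2$ its norm is also at most $\sup|m|$. We also use $\|m\|_W\le C\|m\|_{H^1}$. Writing out the convolution gives, for $B\in X$,

$$\big\|[m(-i\partial_x)-m(k)]\,B(\ell x)e^{ikx}\big\|\le\int\|B(\cdot-\ell y)-B\|\,d|\nu|(y)\to0\tag{A1}$$

as $\ell\to0$, by dominated convergence. This replaces the expansion in moments.

Fix an even $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Put $\theta_1(K)=\theta(K/2)$ and $\psi_0(K)=\theta(K)-\theta(2K)$. For $0<r_0\le k_c/10$, let $\chi(h)=\theta(h/r_0)$. Let $P$ be the mode filter [8] with symbol $\chi(|k|-k_c)$, and let $P_s=1-P$.

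*Stable modes.* The function $\lambda_*(k)=\lambda(k)-\theta(2(|k|-k_c)/r_0)$ satisfies $\lambda_*\le-2\gamma$ for some $\gamma>0$. It agrees with $\lambda$ wherever the symbol of $P_s$ is nonzero. For $t>0$, the function $e^{t\lambda_*}$ is the transform of an integrable function, and $\|e^{t\lambda_*}\|_W\le e^{Ct}$. The spectral radius formula in $L^1(\mathbb R)$ [18] gives $\|e^{n\lambda_*}\|_W^{1/n}\to\sup e^{\lambda_*}\le e^{-2\gamma}$. Hence

$$\|e^{tL}P_s\|\le Ce^{-\gamma t},\tag{A2}$$

and the same bound holds for the Wiener norm of the symbol.

*The limit semigroup.* Since $\Psi$ is smooth and positive on the support of $\psi_0$, there is $c>0$ with

$$\|\psi_0e^{-s\Psi}\|_W\le Ce^{-2cs}\qquad(s\ge0).\tag{A3}$$

By homogeneity, $\|\psi_0(\cdot/r)\Psi\|_W=Cr^\mu$. Summing over small dyadic $r$ shows that $\psi\Psi$ has finite Wiener norm for every $\psi\in C_c^\infty$. By power series, so has $\psi e^{\pm\Psi}$. Summing (A3) over large dyadic scales then gives $\|e^{-\Psi}\|_W<\infty$. Therefore $S(\tau)=e^{-\tau\Psi(-i\partial_\xi)}$ is convolution with dilates of one finite measure of unit mass. It is bounded and strongly continuous on $X$.

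*Critical modes.* Let $U_\epsilon(\tau)$ have symbol $e^{\tau\Lambda_\epsilon}$, where $\Lambda_\epsilon(K)=\epsilon^{-2}\lambda(k_c+\ell K)$. Then $e^{tL}E_\epsilon=E_\epsilon U_\epsilon(\tau)$. For $\ell=\epsilon^{2/\mu}$ we have $\Lambda_\epsilon=\Delta_\ell-\Psi$.

**Lemma 1.** *If (C$j$) holds, then $e^{tL}$ is bounded on $X_j$ uniformly in $t\ge0$, and*

$$\sup_{0\le\tau\le T}\|[U_\epsilon(\tau)-S(\tau)]B\|\to0\qquad(B\in X_j).\tag{A4}$$

*For $j=3$, the convergence is uniform on bounded, uniformly equicontinuous sets. Moreover, for $j=3$ and small $r_0$,*

$$\omega(t):=\big\|\chi(h)\big[e^{t\lambda(k_c+h)}-e^{-t\Psi(h)}\big]\big\|_W\to0\qquad(t\to\infty).\tag{A5}$$

*Proof.* For $j=1,2$, the semigroup is a contraction because $\lambda\le0$. If $m$ is the measure representing $B$, the left side of (A4) is at most $\int\min(1,T|\Delta_\ell|)\,d|m|$, which tends to zero.

For $j=3$ we use a dyadic decomposition, as in the stability theory of difference schemes [19]. Let $d(r)=\|\theta_1\Delta_r\|_W$, and choose $r_0$ so that $d(r)\le c$ for $r\le r_0$. With $s=tr^\mu$, dilation invariance and (A3) give

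$$\|\psi_0(h/r)e^{t\lambda(k_c+h)}\|_W=\|\psi_0e^{-s\Psi}e^{s\theta_1\Delta_r}\|_W\le Ce^{-cs},$$

$$\big\|\theta(h/r)\big[e^{t\lambda(k_c+h)}-e^{-t\Psi(h)}\big]\big\|_W\le C\big(e^{s\,d(r)}-1\big).$$

Fix $N>0$. For large $t$, choose $r=2^{-n}r_0$ with $N\le tr^\mu<2^\mu N$. Since $\chi(h)=\theta(h/r)+\sum_{i=1}^n\psi_0(h/2^ir)$,

$$\omega(t)\le C\big(e^{2^\mu N d(r)}-1\big)+C\sum_{i\ge1}e^{-cN2^{i\mu}} .$$

Letting $t\to\infty$ and then $N\to\infty$ proves (A5). Together with (A2) and $\|e^{t\lambda}\|_W\le e^{Ct}$, this gives $\sup_t\|e^{t\lambda}\|_W<\infty$. Thus $e^{tL}$ and $U_\epsilon(\tau)$ are uniformly bounded.

The functions $B_n=\theta(-i\partial_\xi/n)B$ converge to $B$, uniformly on the sets in the statement. For fixed $n$,

$$\|[U_\epsilon(\tau)-S(\tau)]B_n\|\le C\big(e^{T\|\theta_1(\cdot/n)\Delta_\ell\|_W}-1\big)\|B\|\to0 .$$

This proves (A4). ∎

## Appendix B: Derivation of the reduced equation

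Write $\phi=\phi^{(0)}_{\mathbf q}+\epsilon w$. Since $F$ is analytic and $X$ is a Banach algebra, Eq. (1) becomes

$$\partial_tw=Lw+\epsilon Q(w,w)+\epsilon^2\big[Mw+\mathcal C(w)+\mathcal R_\epsilon(w)\big].\tag{B1}$$

Here $Q$ is the symmetric bilinear form of the quadratic Taylor terms at $\mathbf p_0$, and $\mathcal C$ collects the cubic terms. The operator $M$ is the derivative of the linear part in the direction $\hat v$. It is convolution with a finite measure, and its symbol at $\pm k_c$ is $\bar\lambda$. On any bounded set, $\mathcal R_\epsilon$ is Lipschitz for small $\epsilon$ and tends to zero uniformly. Solutions are therefore unique, and they continue as long as they remain in such a set.

For a continuous path $w$ in $X$, define

$$Z[w](t)=\int_0^te^{sL}P_sQ(w,w)(t-s)\,ds,\qquad H[w]=P\big\{Mw+\mathcal C(w)+2Q(w,Z[w])\big\}.$$

For paths $w,V$ bounded by $R$, Eq. (A2) gives

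$$\|H[w]-PMw\|\le CR^3,\qquad \int_0^t\|H[w]-H[V]\|\,ds\le C_R\int_0^t\|w-V\|\,ds.\tag{B2}$$

The next lemma does not assume any of (C1)–(C3).

**Lemma 2.** *As long as a solution of Eq. (B1) satisfies $\|w\|\le R$,*

$$w(t)=e^{tL}w(0)+\epsilon^2\int_0^te^{(t-s)L}\big\{H[w](s)+\rho(s)\big\}\,ds+O(\epsilon),\tag{B3}$$

*where $\|\rho(s)\|\le C_R\,\epsilon^{-1}e^{-\gamma s}+o(1)$. The error terms are uniform in time and in $w$.*

*Proof.* By Duhamel's formula and (A2), $w_s=P_sw$ satisfies

$$w_s(t)=e^{tL}P_sw(0)+\epsilon Z[w](t)+O(\epsilon^2).$$

The spectra of $Pw$ and $G*Pw$ lie within $2r_0$ of $\pm k_c$. Their products have spectra within $4r_0$ of $0$ and $\pm2k_c$, so $PQ(Pw,Pw)=0$. Consequently,

$$PQ(w,w)=2PQ(w,w_s)-PQ(w_s,w_s)=2\epsilon PQ(w,Z[w])+O(e^{-\gamma t}+\epsilon^2).$$

Insert this into Duhamel's formula for $Pw$, and add $w_s=e^{tL}P_sw(0)+O(\epsilon)$. ∎

For a trial path $V$ and $t=\tau/\epsilon^2$, define

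$$\mathrm{Res}(\tau)=\Big\|V(t)-e^{tL}w(0)-\epsilon^2\int_0^te^{(t-s)L}H[V](s)\,ds\Big\| .$$

**Lemma 3.** *Suppose that $e^{tL}$ is uniformly bounded on $X$, and fix $R,T>0$. There are $c_*,C_*>0$ with the following property. If $\|w(0)\|\le R$, $\|V\|\le R$ on $[0,T/\epsilon^2]$, $\int_0^T\mathrm{Res}\le c_*$ and $\epsilon$ is small, then $w$ exists up to time $T/\epsilon^2$ and*

$$\|w(t)-V(t)\|\le\mathrm{Res}(\tau)+C_*\int_0^T\mathrm{Res}+o(1).\tag{B4}$$

*The last term is uniform in $t$, $w(0)$ and $V$.*

*Proof.* By (B2), $\mathrm{Res}\le R_1$ for a constant $R_1$ depending on $R$ and $T$. Let $y(\tau)=\|w(t)-V(t)\|$. As long as $\|w\|\le R+R_1+1$, Eqs. (B2) and (B3) give

$$y(\tau)\le\mathrm{Res}(\tau)+C\int_0^\tau y+o(1).$$

Gronwall's inequality yields (B4). For small $c_*$ and $\epsilon$, its right side is at most $R_1+\frac12$. The bound $R+R_1+1$ is therefore never reached. ∎

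## Appendix C: Derivation of Eq. (9): sufficiency

*Sufficiency in Theorem 1.* Assume (C$j$). Put $V(t)=E_\epsilon A(\epsilon^2t)$ and $\mathcal N(A)=\bar\lambda A-\alpha|A|^2A$. We first show that, for each $\tau\in(0,T]$,

$$\|H[V](\tau/\epsilon^2)-E_\epsilon\mathcal N(A(\tau))\|\to0 .\tag{C.1}$$

Below, $A$ stands for $A(\ell x,\tau)$ and $t=\tau/\epsilon^2$. For fixed $s$, continuity in time and (A1) give

$$Q(V,V)(t-s)=Q_1\big(A^2e^{2ik_cx}+2|A|^2+\bar A^2e^{-2ik_cx}\big)+o(1).$$

Apply (A1) to $e^{sL}P_s$ and integrate over $s$, using (A2) for dominated convergence. We obtain

$$Z[V](t)=-Q_1\Big[\frac{A^2e^{2ik_cx}+\bar A^2e^{-2ik_cx}}{\lambda(2k_c)}+\frac{2|A|^2}{\lambda(0)}\Big]+o(1).$$

By (A1) again, $MV+\mathcal C(V)+2Q(V,Z[V])$ is, up to $o(1)$, a sum of the harmonics $\pm k_c$ and $\pm3k_c$. The coefficient of $e^{ik_cx}$ is

$$\bar\lambda A+\Big[3\sum_{n+m=3}C^{(n,m)}g_1^m-\frac{4Q_0Q_1}{\lambda(0)}-\frac{2Q_1Q_2}{\lambda(2k_c)}\Big]|A|^2A=\mathcal N(A).$$

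Up to $o(1)$, the filter $P$ keeps the first harmonics and removes the third. This proves (C.1).

Using Duhamel's formula for Eq. (9), we now find

$$\begin{aligned}\mathrm{Res}(\tau)\le{}&\|e^{tL}w(0)-E_\epsilon S(\tau)A(0)\|\\&+2\int_0^T\sup_{\tau'\le T}\|[U_\epsilon(\tau')-S(\tau')]\mathcal N(A(s))\|\,ds\\&+C\int_0^T\|H[V](s/\epsilon^2)-E_\epsilon\mathcal N(A(s))\|\,ds .\end{aligned}\tag{C.2}$$

For $w(0)=E_\epsilon A(0)$, the first term tends to zero uniformly by (A4). Both integrands are bounded, and they tend to zero for each $s>0$ by (A4) and (C.1). Thus $\sup_\tau\mathrm{Res}\to0$, and Lemma 3 gives Eq. (12). ∎

*Proof of the Corollary.* The transform $\tilde G_1$ is $C^2$. Convexity and integrability imply that $G_2$ and $G_2'$ tend to zero at infinity. Choose $x_1$ large, and let $\nu\ge0$ be the measure $G_2''$ restricted to $(x_1,\infty)$. Then

$$G_2(x)=\int(y-|x|)_+\,d\nu(y)\qquad(|x|>x_1).$$

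The measure $\nu$ is finite, and integrating this identity shows that $\int y^2d\nu<\infty$. Hence $\tilde G_2$ differs by a smooth function from $2k^{-2}\int(1-\cos ky)\,d\nu(y)$, which is $C^2$ for $k\ne0$. It follows that $\Delta_r\to0$ in $C^2$ on bounded intervals. The bound $\|m\|_W\le C\|m\|_{H^1}$ gives (C3). ∎

*Proof of Theorem 2.* We may assume $\delta\le1\le T$. Given $\|w(0)\|_\infty\le R$, define

$$A(\epsilon x,0)=e^{-ik_cx}\,\chi(-i\partial_x-k_c)\,w(x,0),$$

so that $\|A(0)\|_\infty\le CR$. The maximum principle for $|A|^2$ shows that the solution of Eq. (11) is global and bounded in terms of $R$. It also gives

$$\|A(\tau)\|_\infty^2\le\frac{\bar\lambda}{\alpha(1-e^{-2\bar\lambda\tau})}.\tag{C.3}$$

By (A2) and (A5), the first term in (C.2) is at most $R[Ce^{-\gamma t}+2\omega(t)]$.

By the smoothing of the heat semigroup, these solutions $A$ are uniformly equicontinuous on $\mathbb R\times[\tau_0,T]$ for each $\tau_0>0$. The limits (A1), (A4) and (C.1) depend on $A$ only through its bound and its modulus of continuity. The two integrals in (C.2) therefore tend to zero uniformly in $w(0)$. Lemma 3 now proves the approximation for $t_0=0$, and it bounds $w$ on $[0,T/\epsilon^2]$ by a constant $R'$.

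By (C.3), $\|w(T/\epsilon^2)\|_\infty\le R_0$, where $R_0$ does not depend on $R$. We may take $R\ge R_0$ and iterate, which gives $\|w(t)\|_\infty\le R'$ for all $t$. Applying the first part from time $t_0$, with $R'$ in place of $R$, completes the proof. ∎

## Appendix D: Derivation of conditions (C1)–(C3): necessity

Assume that Eq. (9) is valid in $X=X_j$.

*Step 1: the semigroup $e^{tL}$ is uniformly bounded on $X$.* Only $j=3$ needs proof. The argument is a nonlinear version of the Lax-Richtmyer principle that convergence implies stability [20].

Choose a closed ball $\mathcal B\subset X_3$ about zero, so small that the solutions of Eq. (9) starting in it satisfy $\|A\|_\infty\le1$ for $\tau\le1$. For large $n$, let $\mathcal B_n$ be the set of $B\in\mathcal B$ with the following property. For every $\epsilon\le1/n$, the solution with $w(0)=E_\epsilon B$ exists and satisfies $\|w\|_\infty\le3$ on $[0,\epsilon^{-2}]$.

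These sets are closed, by continuous dependence at fixed $\epsilon$. They cover $\mathcal B$, by Eq. (12). Baire's theorem shows that some $\mathcal B_n$ contains a closed ball with center $B_0$ and radius $a>0$.

Every real $f\in X_3$ with $\|f\|_\infty\le2a$ equals $E_\epsilon B$, where

$$B(\xi)=\tfrac12f(\xi/\ell)e^{-ik_c\xi/\ell},\qquad\|B\|_\infty\le a .$$

Apply Lemma 2 to the solutions starting from $E_\epsilon(B_0+B)$ and $E_\epsilon B_0$, and subtract. With $N(t)=\sup_{s\le t}\|e^{sL}\|$, taking the supremum over $f$ gives

$$2aN(t)\le C+C(\epsilon^2t+\epsilon)N(t)\qquad(t\le\epsilon^{-2}).$$

Choose $\tau_0\in(0,1]$ with $C\tau_0\le a/2$. Then $N(\tau_0/\epsilon^2)\le C/a$ for all small $\epsilon$, which proves the claim.

*Step 2: the linear evolutions converge.* Fix $B\in X$ and a small $\delta>0$. Take $T=2$, $w(0)=\delta E_\epsilon B$ and $V(t)=e^{\bar\lambda\tau}e^{tL}w(0)$. This path satisfies

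$$V(t)=e^{tL}w(0)+\epsilon^2\int_0^te^{(t-s)L}\bar\lambda V(s)\,ds .$$

Since multipliers commute, (A1) shows that $(PM-\bar\lambda)V=o(1)$ uniformly. By (B2), $\mathrm{Res}\le C\delta^3+o(1)$. Lemma 3 then gives $\|w-V\|\le C\delta^3+o(1)$.

Similarly, the solution of Eq. (9) with $A(0)=\delta B$ exists for $\tau\le2$ and equals $\delta e^{\bar\lambda\tau}S(\tau)B+O(\delta^3)$. Combining these estimates with Eq. (12) and dividing by $\delta$, we obtain

$$\limsup_{\epsilon\to0}\|E_\epsilon[U_\epsilon(\tau)-S(\tau)]B\|_\infty\le C\delta^2 .$$

Let $\delta\to0$, evaluate at $x=0$, and use both $B$ and $iB$. The result is

$$\big([U_\epsilon(\tau)-S(\tau)]B\big)(0)\to0\qquad(B\in X,\ 0\le\tau\le2).\tag{D1}$$

*Step 3: the symbols converge.* For $j=2$, take $B=e^{iK\xi}$ in (D1). This gives $\Lambda_\epsilon(K)\to-\Psi(K)$, which is (C2).

For $j=1$, Eq. (D1) says that $e^{\tau\Lambda_\epsilon}-e^{-\tau\Psi}$ tends to zero against every integrable function. On a bounded interval $I$, therefore,

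$$\int_I(e^{\Lambda_\epsilon}-e^{-\Psi})^2=\int_I(e^{2\Lambda_\epsilon}-e^{-2\Psi})-2\int_Ie^{-\Psi}(e^{\Lambda_\epsilon}-e^{-\Psi})\to0 .$$

This implies (C1).

For $j=3$, condition (C2) holds because $X_2\subset X_3$. Given $\psi\in C_c^\infty$, choose $\psi_1\in C_c^\infty$ equal to one on its support. Let $f_\epsilon\in L^1$ be the convolution kernel with symbol $\psi_1(e^{\Lambda_\epsilon}-e^{-\Psi})$. By (C2) and dominated convergence, $f_\epsilon\to0$ uniformly.

For every $u\in L^\infty$, the function $B=\psi_1(-i\partial_\xi)u$ belongs to $X_3$. Hence (D1) says that $f_\epsilon\to0$ weakly in $L^1$. A sequence that tends to zero both weakly in $L^1$ and pointwise tends to zero in norm, by the Dunford-Pettis and Vitali theorems [21]. Thus $\|\psi_1(e^{\Lambda_\epsilon}-e^{-\Psi})\|_W\to0$.

The function $e^{\Psi}$ locally has finite Wiener norm, so $y_\epsilon=\psi_1(e^{\Delta_\ell}-1)$ also satisfies $\|y_\epsilon\|_W\to0$. Since $\Delta_\ell$ is real, $\psi\Delta_\ell=\psi\ln(1+y_\epsilon)$. The power series of the logarithm gives (C3). This completes the proof of Theorem 1. ∎

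*Proof of Theorem 4.* For $j=2$, Steps 2 and 3 use only that $\ell\to0$ and that $S$ is a strongly continuous contraction semigroup on $X_2$. They therefore give $\epsilon^{-2}\lambda(k_c+\ell K)\to-\Psi(K)$ for every $K$. In particular, $\Psi(0)=0$.

The rest is Karamata's argument [22]. Choose $K_0$ with $\Psi(K_0)>0$. Since $\ell$ takes all small positive values,

$$\frac{\lambda(k_c+rK)}{\lambda(k_c+rK_0)}\to\frac{\Psi(K)}{\Psi(K_0)}\qquad(r\to0^+).$$

Replacing $r$ by $yr$, with $y>0$, gives $\Psi(yK)=b(y)\Psi(K)$, where $b(y)=\Psi(yK_0)/\Psi(K_0)$. The function $b$ is continuous and multiplicative, with $b(1)=1$ and $b(0^+)=0$. Hence $b(y)=y^\mu$ with $\mu>0$, and both assertions follow. ∎

## Appendix E: Derivation of Eq. (14)

We use Legendre duality. Define

$$\Gamma(D)=\max_{z\ge0}\,[g(\sqrt z)-Dz],\qquad z(D)=k_c(D)^2 .$$

The function $\Gamma$ is convex, and the negative of each maximizer is a subgradient. Hence $z(D)$ is nonincreasing, the maximizer is unique wherever $z$ is continuous, and $\Gamma(D)-\Gamma(D_0)=-\int_{D_0}^Dz$.

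By Lebesgue's differentiation theorem, almost every $D_0$ has two properties. First, $z'(D_0)=-\beta$ exists, with $0\le\beta<\infty$. Second, the jumps of $z$ in $[D_0-\delta,D_0+\delta]$ have total size $o(\delta)$. Fix such a point with $z_0=z(D_0)>0$.

On the threshold, $\lambda(\sqrt z)=g(\sqrt z)-D_0z-\Gamma(D_0)$. For every $z\ge0$ and small $\eta$, the definition of $\Gamma$ gives

$$\begin{aligned}\lambda(\sqrt z)&\le\Gamma(D_0+\eta)-\Gamma(D_0)+\eta z\\&=\eta(z-z_0)+\tfrac12\beta\eta^2+o(\eta^2),\end{aligned}\tag{E1}$$

with equality when $z=z(D_0+\eta)$.

Suppose that $\beta>0$. As $\eta$ ranges over $[-\delta,\delta]$, the values $z(D_0+\eta)$ fill an interval with endpoints $z_0\pm\beta\delta+o(\delta)$, apart from gaps of total length $o(\delta)$. The set of these values therefore has density one at $z_0$. On it we have $z-z_0=-\beta\eta+o(\eta)$, and equality in (E1) yields

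$$\lambda(\sqrt z)=-\frac{(z-z_0)^2}{2\beta}\,[1+o(1)].$$

The map $z\mapsto h=\sqrt z-k_c$ preserves density points, and $z-z_0=2k_ch+h^2$. Hence $\lambda(k_c+h)/h^2\to-2k_c^2/\beta$ along a set of density one at $h=0$. This is (C1) with $\sigma=2k_c^2/\beta=-k_c/k_c'$. Theorem 1 proves part (a).

Suppose that $\beta=0$. Take $\eta=-n(z-z_0)$ in (E1), with $n$ arbitrarily large. We find $\lambda(k_c+h)/h^2\to-\infty$, so that $\Lambda_\epsilon(K)\to-\infty$ for $K\ne0$ when $\ell=\epsilon$. Apply Lemma 3 in $X_1$ with $V=0$ and $w(0)=E_\epsilon B$. If $m$ represents $B$, then

$$\mathrm{Res}(\tau)\le2\int e^{\tau\Lambda_\epsilon}\,d|m| .$$

The right side is bounded and nonincreasing in $\tau$. It tends to zero for each $\tau>0$, because $m$ has no atom at the origin. Equation (B4) proves part (b). ∎
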